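\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{corolet}[theoremlet]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dnon}{D_G^{non}}
\newcommand{\Dnor}{D_G^{nor}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the eigenvalue ratio estimate]{A short proof of the eigenvalue ratio estimate for nonnegatively curved graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Liu--Peyerimhoff bound on $\lambda_k/\lambda_2$ for finite weighted graphs satisfying $CD(0,\infty)$, with a slightly smaller constant. The proof uses no heat semigroup and no isoperimetric inequality. Curvature enters through one summation by parts, which bounds the gradient of an eigenfunction in $\ell^4$. The argument also shows that the degree factor in the bound can be omitted when $\lambda_2$ is small.
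\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

Much of spectral graph theory compares Laplacian eigenvalues with isoperimetric quantities, see e.g.\ \cite{AM,Chung}. Such comparisons can also relate eigenvalues to each other. Liu \cite{Liu} used them to show that, on closed manifolds of nonnegative Ricci curvature, the $k$-th eigenvalue is at most a universal multiple of $k^2$ times the spectral gap. The graph version is the main theorem of Liu and Peyerimhoff \cite[Theorem A]{LP}. In the notation recalled below, it says that $CD(0,\infty)$ implies
\begin{equation}\label{eq:LP}
\lambda_k\le \left(\frac{20\sqrt2\,e}{e-1}\right)^2\Dnon\Dnor\,k^2\lambda_2 .
\end{equation}
The numerical constant here is $2002.1\ldots$. Their proof, the only earlier one known to us, eliminates the Cheeger constant $h_2$ between two substantial results:
\begin{itemize}
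\item the improved Cheeger inequality $h_2\le Ck\sqrt{\Dnon}\,\lambda_2/\sqrt{\lambda_k}$ of Kwok, Lau, Lee, Oveis Gharan and Trevisan \cite{KLLOT};
\item the Buser inequality $\lambda_2\le C\Dnor h_2^2$, adapted from Ledoux \cite{Ledoux} and Klartag, Kozma, Ralli and Tetali \cite{KKRT}. It is derived from a gradient estimate, a reverse Poincar\'e inequality and an $\ell^1$ estimate for the heat semigroup.
\end{itemize}
In this note we obtain \eqref{eq:LP} directly from the eigenvalue equation. The tools are summation by parts, the Cauchy--Schwarz inequality and the min-max principle.

\subsection{The condition $CD(0,\infty)$}

Following Bakry and \'Emery \cite{BE}, one associates with a Laplacian $\Delta$ the forms
\[
2\Gamma(u,v)=\Delta(uv)-u\Delta v-v\Delta u,\qquad
2\Gamma_2(u)=\Delta\Gamma(u)-2\Gamma(u,\Delta u),
\]
where $\Gamma(u)=\Gamma(u,u)$. The condition $CD(0,\infty)$ asks that $\Gamma_2(u)\ge0$ everywhere, for every function $u$. On manifolds it expresses nonnegative Ricci curvature. For graphs see \cite{Schm,LY}.

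\subsection{Setting}

As in \cite{LP}, $G=(V,E,w)$ is a finite connected graph with symmetric edge weights $w_{xy}>0$, and $\mu:V\to(0,\infty)$ is an arbitrary vertex measure. The Laplacian and its form $\Gamma$ are
\begin{align*}
\Delta u(x)&=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}(u(y)-u(x)),\\
\Gamma(u)(x)&=\frac1{2\mu(x)}\sum_{y\sim x}w_{xy}(u(y)-u(x))^2 .
\end{align*}
We write $\langle u,v\rangle=\sum_x\mu(x)u(x)v(x)$ and $\|u\|^2=\langle u,u\rangle$. Summation by parts reads
\[
\E(u,v):=\sum_{\{x,y\}\in E}w_{xy}(u(y)-u(x))(v(y)-v(x))=-\langle u,\Delta v\rangle ,
\]
and $\E(u):=\E(u,u)=\|\sqrt{\Gamma(u)}\|^2$. The eigenvalues of $-\Delta$, with multiplicity, are $0=\lambda_1<\lambda_2\le\dots\le\lambda_{|V|}$. Finally, put
\[
\Dnon=\max_x\frac{\sum_{y\sim x}w_{xy}}{\mu(x)},\qquad
\Dnor=\max_x\max_{y\sim x}\frac{\mu(x)}{w_{xy}} .
\]
The definitions and the bound $(a-b)^2\le2a^2+2b^2$ give
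\begin{equation}\label{eq:trivial}
\Dnon\Dnor\ge1,\qquad \lambda_{|V|}\le2\Dnon .
\end{equation}

\subsection{Results}

The following theorem contains \eqref{eq:LP}.

\begin{theoremlet}\label{thm:A}
Let $(G,\mu)$ satisfy $CD(0,\infty)$ and let $2\le k\le|V|$. Then
\begin{equation}\label{eq:main}
\lambda_k\le\frac{512}{3}\Big(2+\sqrt{\Dnor\lambda_k}\Big)^2k^2\lambda_2
\le1990\,\Dnon\Dnor\,k^2\lambda_2 .
\end{equation}
\end{theoremlet}

Examples in \cite[Section 3.1]{LP} show that neither $k^2$ nor $\Dnon\Dnor$ can be replaced in general by a quantity of smaller order. The first inequality in \eqref{eq:main} nevertheless removes the second factor for graphs with a small spectral gap.

\begin{corolet}\label{cor:B}
If, in addition, $1536\,k^2\Dnor\lambda_2<1$, then $\lambda_k\le1536\,k^2\lambda_2$.
\end{corolet}

Let $f$ be an eigenfunction for $\lambda_2$. The proof of Theorem \ref{thm:A} rests on two lemmas. Curvature gives $\|\Gamma(f)\|\le2\lambda_2\|f^2\|$. If $\lambda_k$ is large, then $f|f|$ is close to a function with at most $k+1$ values. A single test function in the eigenvalue equation plays these two facts against each other.

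Several ideas come from earlier work.
\begin{itemize}
\item The auxiliary function in Lemma \ref{lem:gradient} and its differential inequality are those of Chung, Lin and Yau \cite{CLY}, who follow \cite{CY} and apply the maximum principle. We sum by parts instead. On convex Euclidean domains, Tang and Zhang \cite{TZ} proved a sharper $L^4$ gradient bound by Hessian computations, and used it to compare the first two nonzero Neumann eigenvalues.
\item Lemma \ref{lem:steps} is a variant of \cite[Lemma 3.1]{KLLOT}, with a different rule for choosing the thresholds. The idea of integrating the distance to the thresholds is taken from \cite[Proposition 3.2]{KLLOT}, where it serves to find a sparse cut.
\item Inequality \eqref{eq:SV} is a case of the Stroock--Varopoulos inequality, see \cite{Var}.
\end{itemize}
The new step is to approximate $f|f|$ rather than $f$ and to insert the resulting primitive into the eigenvalue equation. All terms then involve the same moment $\|f^2\|$, so the $\ell^4$ bound can take the place of Buser's inequality. We prove everything that we use.

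\subsection{Organisation}

Section \ref{sec:curvature} contains the gradient bound. Section \ref{sec:ratio} contains the approximation lemma and the proofs of Theorem \ref{thm:A} and Corollary \ref{cor:B}.

\section{Curvature and the gradient of an eigenfunction}\label{sec:curvature}

This is the only place where curvature is needed.

\begin{lemma}\label{lem:gradient}
Let $(G,\mu)$ satisfy $CD(0,\infty)$ and let $\Delta f=-\lambda f$ with $\lambda>0$. Then
\[
\|\Gamma(f)\|\le2\lambda\|f^2\| .
\]
\end{lemma}

\begin{proof}
The inequality $\Gamma_2(f)\ge0$ says that $\Delta\Gamma(f)\ge-2\lambda\Gamma(f)$, and the definition of $\Gamma$ gives $\Delta(f^2)=2\Gamma(f)-2\lambda f^2$. Hence the nonnegative function $Q=\Gamma(f)+2\lambda f^2$ satisfies $\Delta Q\ge2\lambda(\Gamma(f)-2\lambda f^2)$. Pairing with $Q$, we get
\[
0\ge-\E(Q)=\langle Q,\Delta Q\rangle\ge2\lambda\big(\|\Gamma(f)\|^2-4\lambda^2\|f^2\|^2\big).\qedhere
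\]
\end{proof}

\section{Eigenvalue ratios}\label{sec:ratio}

\subsection{Approximation by few values}

The next lemma holds without any curvature assumption.

\begin{lemma}\label{lem:steps}
Let $g:V\to\R$ be nonconstant and let $2\le k\le|V|$. There is a set $T=\{t_0<\dots<t_m\}$ with $t_0=\min g$, $t_m=\max g$ and $m\le k$ such that
\[
\lambda_k\|\dist(g,T)\|^2\le2\E(g).
\]
\end{lemma}

\begin{proof}
For values $a<b$ of $g$, put $u_{a,b}=\max\{0,\min\{g-a,b-g\}\}$. Call $(a,b)$ \emph{good} if $\lambda_k\|u_{a,b}\|^2\le2\E(u_{a,b})$. Consecutive values form a good pair, since then $u_{a,b}=0$. Starting from $t_0=\min g$, let $t_i$ be the largest value of $g$ for which $(t_{i-1},t_i)$ is good, and stop at $t_m=\max g$.

The functions $u_i=u_{t_{i-1},t_i}$ have disjoint supports and sum to $\dist(g,T)$. Moreover, $|u_i(y)-u_i(x)|$ is at most the length of the part of $[t_{i-1},t_i]$ between $g(x)$ and $g(y)$, so $\sum_i|u_i(y)-u_i(x)|\le|g(y)-g(x)|$. Therefore
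\[
\lambda_k\|\dist(g,T)\|^2=\lambda_k\sum_i\|u_i\|^2\le2\sum_i\E(u_i)\le2\E(g).
\]

To bound $m$, put $v_i=u_{t_{i-1},t_i^+}$ for $1\le i\le m-1$, where $t_i^+$ is the next value of $g$ above $t_i$. By maximality of $t_i$ we have $2\E(v_i)<\lambda_k\|v_i\|^2$. The supports $\{t_{i-1}<g\le t_i\}$ of the $v_i$ are disjoint, so each edge meets at most two of them. Thus every nontrivial combination $v=\sum_ic_iv_i$ satisfies
\[
\E(v)\le2\sum_ic_i^2\E(v_i)<\lambda_k\|v\|^2 .
\]
By the min-max principle, a subspace with this property has dimension less than $k$. Hence $m-1<k$.
\end{proof}

\subsection{The ratio estimate}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $\lambda=\lambda_2$, choose $f$ with $\Delta f=-\lambda f$ and $\|f^2\|=1$, and put $g=f|f|$. By Cauchy--Schwarz,
\[
(b|b|-a|a|)^2=\Big(\int_a^b2|s|\,ds\Big)^2\le\frac43(b-a)(b^3-a^3)
\]
for all real $a,b$. Summing over the edges gives
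\begin{equation}\label{eq:SV}
\E(g)\le\tfrac43\E(f^3,f)=\tfrac43\lambda .
\end{equation}
Take $T$ from Lemma \ref{lem:steps} and define
\[
\psi(r)=\dist(r,T),\qquad \Psi(t)=\int_0^t\psi(s|s|)\,ds .
\]
We estimate the two sides of the identity
\begin{equation}\label{eq:test}
\lambda\langle\Psi(f),f\rangle=\E(\Psi(f),f).
\end{equation}

\emph{The left side.} Let $t$ be a value of $f$ and let $J$ be the interval between $0$ and $t|t|$. Since $f$ is orthogonal to the constants, it changes sign, and so $J\subset[t_0,t_m]$. Thus $T$ cuts $J$ into at most $k$ pieces, whose lengths $\ell_j$ sum to $t^2$. On each piece $\psi$ is at least the distance to the nearer endpoint, so $\int_J\psi\ge\sum_j\ell_j^2/4\ge t^4/(4k)$. Substituting $r=s|s|$, we find
\[
t\Psi(t)\ge\Big|\int_0^t\psi(s|s|)\,|s|\,ds\Big|=\frac12\int_J\psi(r)\,dr\ge\frac{t^4}{8k}.
\]
As $\|f^2\|=1$, it follows that
\begin{equation}\label{eq:lower}
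\langle\Psi(f),f\rangle\ge\frac1{8k}.
\end{equation}

\emph{The right side.} Put $h=\psi(g)+\sqrt{\Dnor\,\Gamma(g)/2}$. For an edge $\{x,y\}$, the definition of $\Dnor$ shows that $(g(y)-g(x))^2\le2\Dnor\Gamma(g)(z)$ for both $z=x$ and $z=y$. If $s$ lies between $f(x)$ and $f(y)$, then $s|s|$ lies between $g(x)$ and $g(y)$. Since $\psi$ is $1$-Lipschitz, we get
\[
2\Psi'(s)\le\psi(g(x))+\psi(g(y))+|g(y)-g(x)|\le h(x)+h(y).
\]
Together with Lemma \ref{lem:gradient}, this yields
\begin{equation}\label{eq:upper}
\begin{aligned}
\E(\Psi(f),f)&\le\sum_{\{x,y\}\in E}w_{xy}(f(y)-f(x))^2\,\frac{h(x)+h(y)}2\\
&=\langle\Gamma(f),h\rangle\le2\lambda\|h\| .
\end{aligned}
\end{equation}

\emph{Conclusion.} We combine \eqref{eq:test}, \eqref{eq:lower} and \eqref{eq:upper}, and then bound $\|h\|$ by Lemma \ref{lem:steps} and \eqref{eq:SV}:
\[
\frac1{16k}\le\|h\|\le\Bigg(\sqrt{\frac2{\lambda_k}}+\sqrt{\frac{\Dnor}2}\Bigg)\sqrt{\E(g)}
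\le\Big(2+\sqrt{\Dnor\lambda_k}\Big)\sqrt{\frac{2\lambda}{3\lambda_k}} .
\]
Squaring gives the first inequality in \eqref{eq:main}. The second follows because $2+\sqrt{\Dnor\lambda_k}\le(2+\sqrt2)\sqrt{\Dnon\Dnor}$ by \eqref{eq:trivial}, and $\frac{512}3(2+\sqrt2)^2<1990$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
The first inequality in \eqref{eq:main} implies
\[
\lambda_k\le1536\max\{1,\Dnor\lambda_k\}\,k^2\lambda_2 .
\]
If the maximum were $\Dnor\lambda_k$, dividing by $\lambda_k$ would contradict the hypothesis. So the maximum is $1$.
\end{proof}

\begin{remark}
The curvature condition was applied to one function only. Theorem \ref{thm:A} and Corollary \ref{cor:B} therefore hold whenever some eigenfunction $f$ for $\lambda_2$ satisfies $\Gamma_2(f)\ge0$ on $V$.
\end{remark}

\end{document}
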